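\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title{\textbf{A Short Proof of the Murphy--Cohen Conjecture\\ by Exchanging Labels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\textbf{Abstract}} {\small\ Chen proved that $n+1$ elastic
balls on a line, whose masses form a log-concave sequence, can collide
$n(n+1)/2$ times and no more. This settled a conjecture of Murphy and
Cohen. We give a simpler proof, directly from the collision law: if
colliding balls exchange labels, then no two labels meet twice.}

\section{Introduction}

Let balls $0,1,\ldots,n$, numbered from left to right, move on a line
with masses $m_0,\ldots,m_n>0$ and velocities $v_0,\ldots,v_n$. The
velocities change only in elastic collisions. Balls $i-1$ and $i$ can
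collide only when $u=v_{i-1}-v_i$ is positive, and they leave with
velocities
\begin{equation}\label{law}
v'_{i-1}=v_{i-1}-\frac{2m_i}{m_{i-1}+m_i}\,u,\qquad
v'_i=v_i+\frac{2m_{i-1}}{m_{i-1}+m_i}\,u.
\end{equation}
As usual, motions with a multiple collision, that is, a collision of
three or more balls together, are excluded. Disjoint pairs may collide
at the same instant.

The number of collisions has a bound independent of the initial
conditions. This follows from Sinai's theorem on polyhedral billiards
\cite{Sin78}, and Burago, Ferleger and Kononenko \cite{BFK98} proved it
for balls in any dimension. Murphy and Cohen \cite{MC00} showed that
$n(n+1)/2$ collisions can occur on a line. They conjectured that this
is the maximum whenever $2m_i\geqslant m_{i-1}+m_{i+1}$ for $0<i<n$.
Chen \cite{Che07} proved the conjecture under a weaker hypothesis, and
returned to the subject in \cite{Che09}, which we have not been able to
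consult. Some hypothesis is needed: Knauf and Stepan \cite{KS11}
obtained $\binom{n+2}{3}$ collisions with masses arbitrarily close to
one another.

The proof in \cite{Che07} represents collisions by Euclidean
reflections, computes the Gram matrix of their unit normals, and passes
to a numbers game. It then finds how a move transforms a sequence of
partial sums, and deduces that the inversion number of this sequence
drops. From that proof we take the idea of adding up consecutive
rescaled relative velocities, and we simplify it in two ways. First, we
rescale $v_j-v_{j-1}$ by the factor $\sqrt{m_j}$ alone. The one
estimate we need can then be read off from \eqref{law}, with no
geometry and no numbers game. Second, we follow a single sum, attached
to one pair of labels, in place of the whole sequence and its
inversions. This gives Chen's theorem in full.

\begin{mainthm}
Suppose that $m_i\geqslant\sqrt{m_{i-1}m_{i+1}}$ for $0<i<n$. Then every
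motion has at most $n(n+1)/2$ collisions, and some motion has exactly
that many.
\end{mainthm}

\noindent{\it Remark.} The labels come from the classical argument for
equal masses; see, for example, \cite[Section 2]{BD19}. Give the balls
distinct labels, and let any two colliding balls exchange theirs. We
say that these two labels \emph{meet}. Equal point masses exchange
velocities along with labels, so each label moves uniformly and two
labels meet at most once. For unequal masses the labels no longer move
uniformly. We show that two labels which have met nevertheless keep
moving apart, provided the gap between balls $j-1$ and $j$ is measured
with weight $\sqrt{m_j}$.

\section{Proof of the Main Theorem}

List the collisions in order of time, taking simultaneous ones in any
order, and put
$$p_j=\sqrt{m_j}\,(v_j-v_{j-1}),\qquad j=1,\ldots,n.$$
Suppose that balls $i-1$ and $i$ collide, and let $w=\sqrt{m_i}\,u>0$.
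By \eqref{law}, $p_i$ changes from $-w$ to $w$. The only other terms
that change are $p_{i-1}$ and $p_{i+1}$, when they exist. They decrease
respectively by
$$
\theta w\quad\text{and}\quad
\frac{\sqrt{m_{i-1}m_{i+1}}}{m_i}\,\theta w,
\qquad\text{where}\quad
\theta=\frac{2\sqrt{m_{i-1}m_i}}{m_{i-1}+m_i}\leqslant1.
$$
By the hypothesis, \emph{each of them decreases by at most $w$}.

Now fix two labels. Let $a<b$ be the balls currently carrying them, and
put
$$S=p_{a+1}+\cdots+p_b.$$
Then \emph{$S$ does not decrease in any collision other than a meeting
of these two labels}. Indeed, for such a collision, between balls $i-1$
and $i$, there are three possibilities.
\begin{itemize}
\item Both balls lie outside $[a,b]$. Then $S$ is unchanged.
\item Both lie strictly between $a$ and $b$. Then $S$ gains $2w$ from
$p_i$ and loses at most $2w$ from $p_{i-1}$ and $p_{i+1}$.
\item Exactly one of them is $a$ or $b$. Its label passes to the other,
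so either the old $i$-th term $-w$ leaves the sum or the new $i$-th
term $w$ enters it. Either way $S$ gains $w$. Only one of $p_{i-1}$ and
$p_{i+1}$ belongs to the sum, so $S$ loses at most $w$.
\end{itemize}
At a meeting of the two labels, $S$ is the single term $p_i$, so it is
negative just before and positive just after. Having become positive it
stays positive, and the labels cannot meet again. Every collision is a
meeting of one of the $n(n+1)/2$ pairs of labels, so the upper bound is
proved.

\medskip

That the bound is attained is already in \cite{MC00}. To be
self-contained we derive it from the above, by the familiar device of
adding a fast ball (compare \cite{KS11,BD19}). We use induction on $n$,
the case $n=0$ being trivial. Take a motion of balls $0,\ldots,n-1$
with $n(n-1)/2$ collisions, all before a time $T$, and call their
labels old. Any two old labels have met, so they have $S>0$ from then
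on. Add ball $n$, with a new label and velocity $-V$, placed so as to
hit ball $n-1$ at time $T$. If $V$ exceeds all speeds in the old
motion, it touches nothing earlier.

Just before a block of consecutive balls comes into contact, their
velocities are nonincreasing from left to right, so any two of their
labels have $S\leqslant0$. From time $T$ on, such a block therefore
contains at most one old label. Hence no multiple collision occurs, and
every collision involves the new label. Since that label meets no other
twice, it moves one ball to the left each time. When it reaches ball
$j\geqslant1$, ball $j-1$ still has its old velocity, which does not
depend on $V$. If $v_j\to-\infty$ as $V\to\infty$, then for large $V$
ball $j$ catches ball $j-1$, and \eqref{law} gives
$v'_{j-1}\to-\infty$. Applying this for $j=n,\ldots,1$ yields $n$
further collisions when $V$ is large, for a total of $n(n+1)/2$.\qed

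\medskip

\noindent{\it Remark.} The argument in \cite{Che07} needs only that its
weights $k_{i,i+1}$ be at most $1$, which amounts to
$4m_{i-1}m_{i+1}\leqslant(m_{i-1}+m_i)(m_i+m_{i+1})$. Our proof covers
this condition too. It is exactly what allows us to choose
$c_1,\ldots,c_n>0$ with
$$
\frac{2m_{i+1}}{m_i+m_{i+1}}\leqslant\frac{c_{i+1}}{c_i}
\leqslant\frac{m_{i-1}+m_i}{2m_{i-1}},\qquad 0<i<n.
$$
For $p_j=c_j(v_j-v_{j-1})$ and $w=c_iu$, these inequalities say that
$p_{i-1}$ and $p_{i+1}$ each decrease by at most $w$, and the rest of
the proof is unchanged.

\begin{thebibliography}{9}

\bibitem{BFK98} D.~Burago, S.~Ferleger and A.~Kononenko, Uniform
estimates on the number of collisions in semi-dispersing billiards,
\emph{Ann. of Math.} \textbf{147} (1998), 695--708.

\bibitem{BD19} K.~Burdzy and M.~Duarte, A lower bound for the number of
elastic collisions, \emph{Comm. Math. Phys.} \textbf{372} (2019);
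arXiv:1803.00979.

\bibitem{Che07} L.~Chen, Proof of Murphy-Cohen conjecture on
one-dimensional hard ball systems, \emph{Chinese Ann. Math. Ser.~B}
\textbf{28} (2007); arXiv:math/0601206.

\bibitem{Che09} L.~Chen, Inversion number and collisions in some
billiard systems, \emph{J. Stat. Phys.} (2009).

\bibitem{KS11} A.~Knauf and M.~Stepan, Elastic scattering of point
particles with nearly equal masses, arXiv:1109.6242 (2011).

\bibitem{MC00} T.~J.~Murphy and E.~G.~D.~Cohen, On the sequences of
collisions among hard spheres in infinite space, in \emph{Hard Ball
Systems and the Lorentz Gas} (D.~Sz\'asz, ed.), Encyclopaedia Math.
Sci. \textbf{101}, Springer, 2000, 29--49.

\bibitem{Sin78} Ya.~G.~Sinai, Billiard trajectories in a polyhedral
angle, \emph{Russian Math. Surveys} \textbf{33}:1 (1978), 219--220.

\end{thebibliography}

\end{document}
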